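# Lie atoms and their deformations, via a gauge slice

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ran classified the infinitesimal deformations of a Lie atom with central sections by Kodaira–Spencer data in Jacobi–Bernoulli cohomology. We give a short, self-contained proof, including the construction of the complex, that needs neither Bernoulli identities nor homotopy transfer. Only the automorphisms of the atom itself have to be central. The proof also shows that the base of the universal deformation is in general a canonical quotient of Ran's ring, and determines when the two agree.

&nbsp;

Many deformation problems ask for a deformation of one object together with a trivialization of the induced deformation of another. Moving a submanifold inside a fixed manifold is the standard case. Ran [R] encodes such a problem by a *Lie atom* $\mathfrak g^\sharp$, to which he attaches a *Jacobi–Bernoulli complex* and rings $R_m$. His main theorem [R, Theorem 3.3] assumes central sections and has two parts. First, deformations over $S$ are classified by their Kodaira–Spencer homomorphisms $R_m\to S/\mathfrak m^{m+1}$. Second, for a Lie pair, $R_m$ carries a universal $m$-th order deformation.

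The original proof has two laborious steps. That the differential has square zero is derived from Lie identities and quadratic identities among Bernoulli numbers. That cohomologous Kodaira–Spencer cocycles give equivalent deformations is argued by a double induction on a bounding cochain. For Lie pairs without automorphisms there is a later route through $L_\infty$ algebras, described in the closing remark.

We replace each step by a short observation. For the first, following an idea of Lawrence and Sullivan [LS], we read the Bernoulli formula as saying that two derivations are conjugate, and square both sides. For the second, we choose a linear complement to the coboundaries in the mapping cone. Every deformation can be moved into this slice, and the symmetric coalgebra on the slice has no coboundaries in degree zero. Hence cohomologous Kodaira–Spencer cocycles in the slice are *equal*. The background needed is the Campbell–Hausdorff and Künneth formulas and the basic formalism of coderivations and torsors.

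We prove the first part of Ran's theorem in full, under a weaker hypothesis. The second part is false as printed (Example 3.4), because some homomorphisms out of $R_m$ may come from no deformation. We prove it in full generality with $R_m$ replaced by a canonical quotient. This quotient equals $R_m$ in every case where the printed statement is true.

After the preliminaries of §0, we construct the complex in §1 and the Kodaira–Spencer class in §2. The main result is Theorem 3.3. No result of [R] is assumed.

## 0. Preliminaries

We work over $\mathbb C$, with the Koszul sign rule. Throughout, $(S,\mathfrak m)$ is an artin local $\mathbb C$-algebra with residue field $\mathbb C$, and $S_m=S/\mathfrak m^{m+1}$. The *exponent* of $S$ is the least $e$ with $\mathfrak m^{e+1}=0$.

### 0.1 Conjugating a derivation

Put $D(z)=(e^z-1)/z$ and $C(z)=1/D(z)=\sum c_nz^n$, so that $n!\,c_n$ is the $n$-th Bernoulli number. Let $N$ be a graded Lie algebra, $\delta$ a homogeneous derivation of $N$, and $\psi\in N^0$ an element with $\operatorname{ad}\psi$ nilpotent. In $\operatorname{Der}(N)\ltimes N$ we have $[\delta,\psi]=\delta\psi$, so expanding the exponential gives $e^{-\operatorname{ad}\psi}\delta=\delta+D(-\operatorname{ad}\psi)(\delta\psi)$. Thus, for $\phi\in N$,

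$$e^{-\operatorname{ad}\psi}\delta=\delta+\phi\iff\delta\psi=C(-\operatorname{ad}\psi)\phi.\tag{0.1}$$

**Lemma 0.1.** *Let $\delta$ and $\phi$ have degree $1$, with $\delta\phi=-\frac12[\phi,\phi]$. Then $\delta^2\phi=0$. If also $\delta\psi=C(-\operatorname{ad}\psi)\phi$, then $\delta^2\psi=0$.*

*Proof.* By the Jacobi identity, $\delta^2\phi=\frac12[[\phi,\phi],\phi]=0$. In the second case the automorphism $e^{-\operatorname{ad}\psi}$ takes $\delta$ to $\delta+\phi$. It therefore takes $\delta^2=\frac12[\delta,\delta]$ to

$$\tfrac12[\delta+\phi,\delta+\phi]=\delta^2+\delta\phi+\tfrac12[\phi,\phi]=\delta^2.$$

Now (0.1), applied to the derivation $\delta^2$, gives $\delta^2\psi=0$. ∎

If $(N,\partial)$ is a nilpotent differential graded Lie algebra (dgla), call $\phi\in N^1$ *integrable* when $[\partial+\phi,\partial+\phi]=0$, that is, $\partial\phi=-\frac12[\phi,\phi]$. The group $\exp N^0$ acts on the right on integrable elements by the *gauge action*

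$$\partial+\phi^{\exp a}=e^{-\operatorname{ad}a}(\partial+\phi).$$

By (0.1), $\exp a$ fixes $0$ if and only if $\partial a=0$.

### 0.2 Symmetric coalgebras

For a graded vector space $V$, give $\operatorname{Sym}V$ its usual product $\mu$ and the coproduct $\Delta$ for which $V$ is primitive. Each homogeneous linear map $q:\operatorname{Sym}V\to V$ with $q(1)=0$ is the projection to $V$ of a unique coderivation, namely

$$d=\mu(q\otimes1)\Delta.\tag{0.2}$$

This preserves every $\operatorname{Sym}^{\le m}V$. If $d$ has degree $1$, then $d^2$ is again a coderivation, so it vanishes as soon as its projection to $V$ does.

When $d^2=0$, the graded pieces of $\operatorname{Sym}^{\le m}V$ are the symmetric powers of the complex $(V,d)$. By Künneth their cohomology is $\operatorname{Sym}^nH(V)$. The five lemma now gives:

**(Q)** *If $V'\to V$ is a quasi-isomorphism and the induced map $\operatorname{Sym}V'\to\operatorname{Sym}V$ commutes with the differentials, then each $\operatorname{Sym}^{\le m}V'\to\operatorname{Sym}^{\le m}V$ is a quasi-isomorphism.*

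## 1. Lie atoms and their complexes

This section is purely algebraic. We construct the complex for a homomorphism of dglas. A general atom contributes only a filtration, which cuts out a subcomplex.

### 1.1 Definition, adjoint filtration

A *dg Lie atom* consists of a homomorphism $i:L\to M$ of dglas and a dg $L$-submodule $M_1\subset M$ containing $iL$. The algebra $M$ is its *hull*, and the atom is a *Lie pair* if $M_1=M$. As in [R], the hull is part of the data, and the module enters only through its image in the hull. Set

$$T_k=\sum_{j=0}^k(\operatorname{ad}M_1)^j(iL),\qquad M_0=iL,\qquad M_k=M_1+T_k\quad(k\ge1).$$

The $M_k$ form an increasing sequence of subcomplexes, the *adjoint filtration*. For $r\ge0$ they satisfy

$$[b_r,[\dots[b_1,ia]\dots]]\in M_{k_1+\dots+k_r}\qquad(a\in L,\ b_j\in M_{k_j}).\tag{1.1}$$

Indeed, say that $b$ has weight $\le k$ if $[b,T_l]\subset T_{l+k}$ for all $l$. Weights are subadditive under brackets, by Jacobi. Elements of $iL$ have weight $\le0$ and those of $M_1$ have weight $\le1$. So elements of $M_k$ have weight $\le k$, and (1.1) follows. From now on we use only that the $M_k$ are increasing subcomplexes satisfying (1.1).

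Put $M_{\mathfrak m}=\sum_{k\ge1}M_k^0\otimes\mathfrak m^k$. Then

$$\exp(M_{\mathfrak m})\cdot i\exp(L^0\otimes\mathfrak m)\subset\exp(M_{\mathfrak m}).\tag{1.2}$$

To see this, note that $\log(e^\psi e^{ia})-\psi$ is a combination of Lie monomials containing $ia$. By Jacobi, each is a combination of brackets as in (1.1) with $b_j\in\{\psi,ia\}$.

### 1.2 Jacobi–Bernoulli complex

Let $V=L[1]\oplus M$, and write $sa\in L[1]$ for the shift of $a\in L$. Let

$$\Phi:\operatorname{Sym}V\to L,\qquad\Psi:\operatorname{Sym}V\to M$$

be the projections, of degrees $1$ and $0$. The spaces of maps from $\operatorname{Sym}^{\le m}V$ to $L$ and to $M$ are graded Lie algebras under the convolution bracket $[f,g]=[\ ,\ ]\circ(f\otimes g)\circ\Delta$. As $\Psi(1)=0$, the operator $\operatorname{ad}\Psi$ is nilpotent there. Define a coderivation $d$ of degree $1$ by prescribing its projection $q$:

$$\Phi d=-\partial\Phi-\tfrac12[\Phi,\Phi],\qquad\Psi d=\partial\Psi-C(-\operatorname{ad}\Psi)\,i\Phi.\tag{1.3}$$

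So $q$ has three kinds of components:

- the cone differential $sa+b\mapsto-s\partial a-ia+\partial b$ on $V$;
- the bracket of $L$, up to sign, on $\operatorname{Sym}^2(L[1])$;
- combinations of the brackets (1.1) on $L[1]\otimes\operatorname{Sym}^rM$, $r\ge1$.

For ordinary Lie algebras, with $b^{(n)}=b^n/n!$, this gives

$$d\big(-sa\cdot b^{(n)}\big)=\sum_tc_t\,(-\operatorname{ad}b)^t(ia)\cdot b^{(n-t)},$$

which is the defining formula [R, (1.2.1)]. The remaining signs are here dictated by the Koszul rule.

Put $J_m^+=\operatorname{Sym}^{\le m}V$. Let $J_m\subset J_m^+$ be spanned by the monomials

$$sa_1\cdots sa_p\,b_1\cdots b_r,\qquad p+r\le m,\quad b_j\in M_{k_j},\quad\sum k_j\le m.$$

For a Lie pair, $J_m=J_m^+$.

**Theorem 1.1.** *We have $d^2=0$, and $J_m\subset J^+_m$ are cocommutative dg coalgebras, functorial in the atom.*

*Proof.* Since $d$ is a coderivation, $\delta f=\partial f-(-1)^{|f|}fd$ is a derivation of both convolution algebras. It commutes with $i$, and $\delta^2f=-fd^2$. Equations (1.3) say that

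$$\delta\Phi=-\tfrac12[\Phi,\Phi],\qquad\delta\Psi=C(-\operatorname{ad}\Psi)\,i\Phi.$$

Lemma 0.1 gives $\Phi d^2=0$ and $\Psi d^2=0$, so $d^2=0$. The subspace $J_m$ is visibly a subcoalgebra, and it is stable under $d$ by (0.2) and (1.1). Functoriality is clear. ∎

This $J_m$ is the $m$-th *Jacobi–Bernoulli complex* of [R], with the summand $\operatorname{Sym}^0V=\mathbb C$ adjoined. The *deformation ring* is therefore

$$R_m=H^0(J_m)^*.$$

It is local, and the $(m+1)$-st power of its maximal ideal is zero, because a product of $m+1$ functionals that kill $1$ vanishes on $J_m$.

## 2. Atomic deformations

We first describe deformations by cochains, and then attach cohomology classes to them.

Let $\mathfrak n$ be a nilpotent commutative dg algebra, for instance $\mathfrak m$. An *integrable pair* over $\mathfrak n$ is an element $x=s\phi+\psi\in(V\otimes\mathfrak n)^0$ such that, for the total differentials,

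$$\partial\phi=-\tfrac12[\phi,\phi],\qquad\partial\psi=C(-\operatorname{ad}\psi)\,i\phi.\tag{2.1}$$

Writing $h=\exp\psi$, the second equation says $i\phi=0^h$, by (0.1). So $g\in\exp(L\otimes\mathfrak n)^0$ acts on integrable pairs by

$$(\phi,h)^g=(\phi^g,\ h\cdot i(g)).$$

### 2.1 Torsors and integrable pairs

Let $\mathfrak g^\sharp=(\mathfrak g\to\mathfrak h\subset\mathfrak h^+)$ be a sheaf of Lie atoms on a space $X$, with adjoint filtration $\mathfrak h_k$. We assume it *admissible*. All we use of this is the datum from which its complex is built in [R, Remark 1.2.6 and §2.2]: a sheaf of dg Lie atoms $\tilde{\mathfrak g}\to\tilde{\mathfrak h}\subset\tilde{\mathfrak h}^+$, in nonnegative degrees, whose members are acyclic resolutions of $\mathfrak g,\mathfrak h,\mathfrak h^+$. We apply §1 to

$$L=\Gamma(\tilde{\mathfrak g}),\qquad M=\Gamma(\tilde{\mathfrak h}^+),\qquad M_k=\Gamma(\tilde{\mathfrak h}_k).$$

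Property (1.1) holds because it holds on stalks. We write $H^j(\mathfrak g^\sharp)$ for the hypercohomology of $\mathfrak g\to\mathfrak h$, placed in degrees $0,1$. For a Lie pair this is $H^{j-1}(V)$.

Put $G=\exp(\mathfrak g\otimes\mathfrak m)$ and $H^+=\exp(\mathfrak h^+\otimes\mathfrak m)$. A *$\mathfrak g^\sharp$-deformation* over $S$ is a left $G$-torsor $P$ with a trivialization of the induced $H^+$-torsor, that is, a $G$-equivariant map $A:P\to H^+$. We require $A$ to take values in $\exp(\sum_{k\ge1}\mathfrak h_k\otimes\mathfrak m^k)$. The $\mathfrak h$-maps of [R, §2.1] satisfy this requirement, and for a Lie pair it is vacuous. An *equivalence* is an isomorphism of torsors commuting with the maps $A$ (see Remark 3.5).

**Proposition 2.1.** *For a Lie pair, equivalence classes of deformations over $S$ correspond bijectively, and naturally in $S$, to gauge orbits of integrable pairs over $\mathfrak m$. For a general atom, the pairs attached in this way to $\mathfrak g^\sharp$-deformations, viewed as deformations of $(\mathfrak g,\mathfrak h^+)$, have $\psi\in M_{\mathfrak m}$.*

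*Proof.* The sheaf $\tilde G=\exp(\tilde{\mathfrak g}^0\otimes\mathfrak m)$ has a finite central filtration with acyclic quotients, so every $\tilde G$-torsor is trivial. Hence there is a $G$-equivariant map $\sigma:P\to\tilde G$. For a local section $p$ of $P$ set

$$\phi=0^{\sigma(p)},\qquad h=A(p)^{-1}\,i\sigma(p).\tag{2.2}$$

Since $G$ fixes $0$, these do not depend on $p$ and so are global. Since $H^+$ fixes $0$, we have $0^h=i\phi$. Thus $x=(\phi,h)$ is an integrable pair. The other choices of $\sigma$ are the maps $\sigma g$ with $g\in\Gamma(\tilde G)$, and $\sigma g$ yields $x^g$.

Conversely, given $x$, let $P_\phi=\{g\in\tilde G:0^g=\phi\}$. Its stalks are nonempty. Indeed, if a germ of $\phi$ vanishes modulo $\mathfrak m^k$, it is closed modulo $\mathfrak m^{k+1}$, hence congruent to $\partial a$ for a germ $a$ of $\tilde{\mathfrak g}^0\otimes\mathfrak m^k$. Then $\phi^{\exp(-a)}$ vanishes modulo $\mathfrak m^{k+1}$, and we repeat.

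The stabilizers of $0$ in the two gauge groups are exactly $G$ and $H^+$. So $P_\phi$ is a $G$-torsor, and $A(g)=i(g)h^{-1}$ takes values in $H^+$. With $\sigma$ the inclusion, (2.2) returns $x$. If $x$ came from $(P,A,\sigma)$, then $\sigma:P\to P_\phi$ is an equivalence. Both constructions commute with base change.

The last assertion follows by applying (1.2) on stalks to (2.2), and writing $\psi$ in a basis of $\mathfrak m$ adapted to its powers. ∎

### 2.2 Kodaira–Spencer class

For $x\in(V\otimes\mathfrak n)^0$ let $\epsilon(x)=\sum_{n\ge0}x^n/n!$, computed in the algebra $\operatorname{Sym}V\otimes(\mathbb C\oplus\mathfrak n)$. It is invertible and *grouplike*: its constant term is $1$ and $\Delta\epsilon(x)=\epsilon(x)\otimes\epsilon(x)$.

**Lemma 2.2.** *$\epsilon(x)$ is a cocycle if and only if $x$ is integrable.*

*Proof.* By (0.2), the total differential of $\epsilon(x)$ is $\big(q(\epsilon(x))+d_{\mathfrak n}x\big)\cdot\epsilon(x)$. Evaluation at the grouplike element $\epsilon(x)$ preserves brackets and sends $\Phi,\Psi$ to $\phi,\psi$. So by (1.3) the first factor has components $-\partial\phi-\frac12[\phi,\phi]$ and $\partial\psi-C(-\operatorname{ad}\psi)i\phi$. ∎

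Let $x$ be an integrable pair over $\mathfrak m$ with $\psi\in M_{\mathfrak m}$. Modulo $\mathfrak m^{m+1}$, the cocycle $\epsilon(x)$ lies in $J_m\otimes S_m$. Its class is grouplike, so pairing with it is a ring homomorphism

$$\beta_m(x):R_m\to S_m,$$

which in turn determines the class. If $S$ has exponent $e$, then $(\beta_1(x),\dots,\beta_e(x))$ is the *Kodaira–Spencer sequence* of [R, §2.2].

**Proposition 2.3.** *$\beta_m(x)$ depends only on the gauge orbit of $x$.*

*Proof.* Let $a\in L^0\otimes\mathfrak m$. View $x$ as an integrable pair over $\mathfrak n=\mathbb C[t,dt]\otimes\mathfrak m$, and put $y=x^{\exp(ta)}$. By (1.2), modulo $\mathfrak m^{m+1}$ we have $\epsilon(y)=v(t)+dt\,w(t)$, where $v,w$ are polynomials with coefficients in $J_m\otimes S_m$. This is a cocycle by Lemma 2.2, so $v'(t)=d\,w(t)$. Therefore

$$\epsilon(x^{\exp a})-\epsilon(x)=v(1)-v(0)=d\int_0^1w(t)\,dt.\qquad∎$$

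## 3. Universal deformations

It remains to recover a gauge orbit from its class, and to decide which classes occur. One choice of complement settles both questions.

### 3.1 The slice

The complex $V$ lies in degrees $\ge-1$, with $V^{-1}=sL^0$. Put

$$Z=\ker(d:V^{-1}\to V^0)\cong\{a\in L^0:\partial a=0,\ ia=0\}=H^0(\mathfrak g^\sharp).$$

We assume from now on that

**(C)** $H^0(\mathfrak g^\sharp)$ *is central in* $L$.

The hypothesis that $\mathfrak g$ has central sections [R, (3.1)] says that all of $H^0(\mathfrak g)$ is central in $L$, so it implies (C).

Choose a complement $W^0$ to $dV^{-1}$ in $V^0$, and put

$$W=W^0\oplus V^1\oplus V^2\oplus\cdots,\qquad K_m=\operatorname{Sym}^{\le m}W.$$

Call an integrable pair over $\mathfrak m$ *normal* if it lies in $W^0\otimes\mathfrak m$.

**Lemma 3.1.** *Every gauge orbit contains a normal pair.*

*Proof.* For $a\in L^0\otimes\mathfrak m^k$ we have

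$$x^{\exp a}\equiv x+s\partial a+ia=x-d(sa)\pmod{\mathfrak m^{k+1}}.$$

So if the component of $x$ in $dV^{-1}\otimes\mathfrak m$ vanishes modulo $\mathfrak m^k$, a gauge transformation makes it vanish modulo $\mathfrak m^{k+1}$. ∎

**Lemma 3.2.** *$K_m$ is a dg subcoalgebra of $J^+_m$, and*

$$H^0(J_m^+)=\bigoplus_{k=0}^m{\textstyle\bigwedge^k}Z\otimes H^k(K_{m-k}).\tag{3.1}$$

*The summand $E_m$ with $k=0$ is the space of cocycles in $\operatorname{Sym}^{\le m}W^0$. Its inclusion and the projection onto it are coalgebra maps.*

*Proof.* Since $\operatorname{Sym}W$ lies in degrees $\ge0$ and $q$ has degree $1$, we have $q(\operatorname{Sym}W)\subset V^{\ge1}\subset W$. So $K_m$ is a subcomplex, and it has no coboundaries in degree $0$.

If $z=sa\in Z$, then $\partial a=0$, $ia=0$ and $[a,L]=0$. By the list of components in §1.2, $q$ kills every monomial containing $z$. Thus $d(zw)=-z\,dw$, and

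$$\operatorname{Sym}^{\le m}(Z\oplus W)=\bigoplus_k\operatorname{Sym}^kZ\otimes K_{m-k}$$

is a direct sum of subcomplexes of $J_m^+$. Here $\operatorname{Sym}^kZ$ is $\bigwedge^kZ$, placed in degree $-k$. The inclusion $Z\oplus W\subset V$ is a quasi-isomorphism by construction, so (Q) gives (3.1). The two coalgebra maps are induced by $W\to Z\oplus W\to W$. ∎

### 3.2 Classification

Let $I_m\subset R_m$ be the intersection of the kernels of the $\beta_m(x)$, taken over all deformations over all $S$. For a homomorphism $\beta$ of base rings, $\beta^*$ denotes base change.

**Theorem 3.3.** *Let $\mathfrak g^\sharp$ be an admissible Lie atom satisfying* (C)*, for instance one for which $\mathfrak g$ has central sections.*

*(i) Two $\mathfrak g^\sharp$-deformations over $S$ are equivalent if and only if they have the same Kodaira–Spencer sequence.*

*Suppose further that $\mathfrak g^\sharp$ is a Lie pair with each $H^j(\mathfrak g^\sharp)$ finite-dimensional.*

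*(ii) For each $m$ there is a deformation $u_m$ over $R_m$ such that, for every $S$ of exponent $\le m$, the maps $x\mapsto\beta_m(x)$ and $\beta\mapsto\beta^*u_m$ are mutually inverse bijections between the set of equivalence classes of deformations over $S$ and*

$$\operatorname{Hom}_{\mathbb C\text{-alg}}(R_m/I_m,S)\subset\operatorname{Hom}_{\mathbb C\text{-alg}}(R_m,S).$$

*(iii) We have $I_m=0$ for all $m$ if and only if $H^j(\mathfrak g^\sharp)=0$ for $2\le j\le1+\dim H^0(\mathfrak g^\sharp)$. In particular, this holds if $H^0(\mathfrak g^\sharp)=0$.*

Finite-dimensionality of cohomology is a standing assumption in [R, §3].

*Proof.* By Proposition 2.1 we may work with gauge orbits.

(i) One direction is Proposition 2.3. Conversely, suppose $\beta_e(x)=\beta_e(x')$, where $e$ is the exponent of $S$. Then $\epsilon(x)$ and $\epsilon(x')$ are cohomologous in $J_e\otimes S$, hence in $J_e^+\otimes S$. Choose normal pairs $y,y'$ in the two orbits. By Proposition 2.3, $\epsilon(y)$ and $\epsilon(y')$ are also cohomologous in $J_e^+\otimes S$. Both lie in $E_e\otimes S$, so they are equal by Lemma 3.2. Their linear terms give $y=y'$.

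(ii) The argument just given shows that each orbit contains exactly one normal pair. The coalgebra $H^0(J_m)$ is finite-dimensional by §0.2. By Lemma 3.2, $\bar R=E_m^*$ is a quotient ring of $R_m$, and the quotient map $\pi$ has a ring section $\iota$.

Homomorphisms $\bar R\to S$ are the same as grouplike elements $v\in E_m\otimes S$. Write $v=\sum v_n$ with $v_n\in\operatorname{Sym}^nW^0\otimes S$. Multiplying out the $(1,n-1)$ component of $\Delta v=v\otimes v$ gives $nv_n=v_1v_{n-1}$. So $v_n=x^n/n!$ for all $n$, where $x=v_1$. Since $x^{m+1}=0$ and $\operatorname{Sym}W^0$ is a domain, $x$ vanishes modulo $\mathfrak m$. By Lemma 2.2, $x$ is a normal integrable pair. Conversely, each normal pair gives a grouplike element $\epsilon(x)\in E_m\otimes S$.

We thus have a bijection, natural in $S$, between normal pairs $x$ and homomorphisms $\bar\beta:\bar R\to S$, and under it $\beta_m(x)=\bar\beta\pi$. Let $\bar u$ correspond to the identity of $\bar R$. Then $x=\bar\beta^*\bar u$ by naturality. Every $\beta_m(x)$ factors through $\pi$, and $\beta_m(\bar u)=\pi$, so $I_m=\ker\pi$. Finally, $u_m=\iota^*\bar u$ satisfies $(\bar\beta\pi)^*u_m=\bar\beta^*\bar u=x$.

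(iii) The ideal $I_m$ is dual to the sum of the terms with $k\ge1$ in (3.1), and $H^k(W)=H^{k+1}(\mathfrak g^\sharp)$ for $k\ge0$. If $H^k(W)\ne0$ for some $k$ with $1\le k\le\dim Z$, then $I_{k+1}\neq0$, because $K_1=\mathbb C\oplus W$. Otherwise $\operatorname{Sym}H(W)$ vanishes in degrees $1,\dots,\dim Z$. By §0.2 so does every $H(K_n)$, and all terms with $k\ge1$ are zero. ∎

Part (ii) of [R, Theorem 3.3] asserts a bijection with all of $\operatorname{Hom}_{\mathbb C\text{-alg}}(R_m,S)$. Applied to the identity of $R_m$, that assertion forces $I_m=0$, and when $I_m=0$ it is our (ii). So we have proved it whenever it holds. Central sections alone do not guarantee it.

**Example 3.4.** Let $X$ be a K3 surface, $\mathfrak g=\mathcal O_X$ with the zero bracket, and $\mathfrak h=0$, with the Dolbeault resolution. The sections are central, and every deformation is trivial because $H^1(\mathcal O_X)=0$. But for $m\ge2$,

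$$H^0(J_m)=\mathbb C\oplus\big(H^0(\mathcal O_X)\otimes H^2(\mathcal O_X)\big).$$

Hence $R_m\cong\mathbb C[t]/(t^2)$, which has infinitely many homomorphisms to the dual numbers.

In the other direction, (C) and $I_m=0$ both hold for every Lie pair with $\mathfrak g\to\mathfrak h$ injective, whether or not $\mathfrak g$ has central sections. This covers the normal atom $T_{X/Y}\subset T_X$ of any compact submanifold $Y\subset X$.

**Remark 3.5.** Our equivalences keep the trivial $H^+$-torsor fixed, as the Grassmannian and Hilbert scheme examples of [R] require. The diagram defining equivalence in [R, §2.1] also displays an element $\gamma$ of $G$ acting on that torsor. If $\gamma$ were allowed to be an arbitrary global section, the Kodaira–Spencer class would not be invariant. For example, let $X$ be a point and $\mathfrak g=\mathbb Ca\subset\mathfrak h=\mathbb Ca\oplus\mathbb Cb$, with $[a,b]=b$. Over $\mathbb C[t]/(t^3)$, the element $\gamma=\exp(ta)$ would identify $tb$ and $(t+t^2)b$, which are distinct normal pairs for $W^0=\mathbb Cb$.

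**Remark (earlier work).** The complex, the Kodaira–Spencer sequence and the classification statement are Ran's, and §2.1 is a coordinate-free form of his construction in [Rcid] and [R]. The complex was found independently by Fiorenza and Manetti [FM], using homotopy transfer and a sum over trees, and was derived operadically by Merkulov [Me]. The underlying action by coderivations appears earlier in Petracci [P]. Lemma 0.1 is the case of [LS, Theorem 1] in which one endpoint is zero. It is proved there by a differential equation for the curvature; see [CG] for its relation to homotopy transfer.

Integrable pairs modulo gauge form Manetti's functor [Ma]. Passing from a gauge transformation to a polynomial homotopy is a standard device. The slice is that of Kuranishi and of Goldman and Millson [GM], here taken in the cone. A complement to $\partial L^0$ also appears, for another purpose, in [R, Lemma 1.2.4].

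The shortest earlier route to (ii) that we know combines [FM, Theorems 1 and 2] with the pro-representability theorem for $L_\infty$ algebras ([Hi, §9.3], [Le, §4]). It uses homotopy transfer twice, first to the cone and then to its cohomology. It also needs the comparison of gauge and homotopy equivalence, and the invariance of the deformation functor under $L_\infty$ quasi-isomorphisms. It applies to Lie pairs with $H^0(\mathfrak g^\sharp)=0$. In the proof above, Lemma 0.1, Proposition 2.3 and Lemmas 3.1 and 3.2 take the place of these results, and they also cover general atoms and central automorphisms.
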